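\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title{Panel collapse via directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the panel collapse theorem of Hagen and Touikan, which simplifies a cocompact action on a CAT(0) cube complex $\Psi$ whenever some hyperplane stabiliser acts inessentially on its hyperplane. We record the panels to be collapsed as the arrows of a directed graph on the set of hyperplanes. The collapsed complex is then defined in one step: its cubes are products of diagonals, with one factor for each of a set of strongly connected subgraphs. The link condition is inherited directly from $\Psi$, and contractibility comes from the fact that every nonempty finite directed graph has a strongly connected component that no arrow leaves.
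\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A group that acts on one CAT(0) cube complex usually acts on many, and it is useful to be able to discard the parts of a complex that the action does not need. Following Caprace and Sageev~\cite{CS}, an action is \emph{essential} if orbits reach arbitrarily deep into every halfspace. It is \emph{hyperplane-essential} if the action of each hyperplane stabiliser on its hyperplane is essential. Hagen and Touikan~\cite{HT} showed that a cocompact action can always be traded for a hyperplane-essential one, by repeated use of the following theorem. The purpose of this paper is to give a simpler proof of it.

\begin{thmi}[Panel collapse, Corollary~\ref{cor:equivariant}]\label{thmi:main}
Let $\Psi$ be a CAT(0) cube complex with a cocompact, inversion-free action of a group $G$, and assume that the action is not hyperplane-essential. Then some subspace $\Psi_\bullet\subset\Psi$ has the structure of a CAT(0) cube complex with the following properties.
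\begin{enumerate}
\item\label{i:hyp} Every hyperplane of $\Psi_\bullet$ is a component of $K\cap\Psi_\bullet$ for some hyperplane $K$ of $\Psi$.
\item\label{i:cocompact} $G$ preserves $\Psi_\bullet$ and acts on it cocompactly.
\item\label{i:inv} $G$ inverts no hyperplane of $\Psi_\bullet$.
\item\label{i:complexity} The complexity of $\Psi_\bullet$ is strictly less than that of $\Psi$.
\item\label{i:type} The same elements of $G$ are hyperbolic on $\Psi_\bullet$ as on $\Psi$.
\item\label{i:lf} $\Psi_\bullet$ is locally finite if $\Psi$ is.
\end{enumerate}
\end{thmi}

Here the \emph{complexity} is the sequence $(\ldots,n_4,n_3,n_2)$, where $n_i$ counts the $G$--orbits of $i$--cubes. Two such sequences are compared in the highest dimension where they differ. Neither properness of the action nor local finiteness of $\Psi$ is assumed.

The same argument gives the more general statement~\cite[Theorem~3.1]{HT}, which concerns an arbitrary family of extremal panels with no facing panels, together with an equivariant strong deformation retraction of $\Psi$ onto $\Psi_\bullet$. See Theorem~\ref{thm:collapse}.

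\subsection*{The original proof}
Panel collapse grew out of Touikan's work on square complexes~\cite{Touikan}. We take from~\cite{HT} the notions of extremal panel, facing panels and external cube, and the idea of using diagonals to reconnect a cube from which several panels have been removed. The elementary Lemmas~\ref{lem:find} and~\ref{lem:max} also have counterparts there; we include their proofs.

Most of the work in~\cite{HT} is in Section~2 of that paper. There, the part of a cube that survives the collapse is built by induction on dimension, using \emph{persistent} and \emph{salient} subcubes, with separate cases according to whether deleting the panels disconnects the cube. One must then prove that these pieces agree on common faces, are contractible, and satisfy the link condition.

We replace this with a single definition. A panel becomes an arrow $H\to E$ between two hyperplanes. We keep those external cubes in which every arrow lies on a directed cycle, and in each of them we impose the equation $x_H=x_E$ for every arrow. Agreement on common faces is then automatic, and the other two properties take a paragraph each. The resulting complex can differ from that of~\cite{HT}; see Remark~\ref{rem:compare}. No result of~\cite{HT} is used in the proof.

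\subsection*{Related work}
Hagen and Touikan apply Theorem~\ref{thmi:main} to Stallings's theorem on ends, to the Cashen--Macura complexes, and to a case of the Kropholler conjecture. (A proof of the full conjecture was recently announced in~\cite{Kropholler}.) Fioravanti and Hagen use it to construct \emph{bald} cubulations~\cite{FH}.

We know of no proof of Theorem~\ref{thmi:main} other than the original, but there are related constructions with different conclusions. Shepherd~\cite[Theorem~1.4]{Shepherd} replaces a cocompact cubical action by an equivariantly quasi-isometric one in which every quarterspace is deep. Chen, Poulin, Tao and Tserunyan~\cite[Section~3]{CPTT} construct spanning trees in median graphs with finite hyperplanes, starting from a colouring of the hyperplanes.

\subsection*{Outline of the paper}
Section~\ref{sec:ingredients} lists the standard facts we need, recalls extremal panels, and introduces the directed graph. In Section~\ref{sec:cube} we define $\Psi_\bullet$ and study its intersection with one cube. Theorem~\ref{thmi:main} is proved in Section~\ref{sec:global}, and iterated in Section~\ref{sec:applications}.

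\section{Ingredients}\label{sec:ingredients}

\subsection{Cubes and hyperplanes}
Throughout, $\Psi$ is a finite-dimensional CAT(0) cube complex. Groups act by cubical automorphisms. A cocompact action has finitely many orbits of cubes, so finite dimension is automatic in Theorem~\ref{thmi:main}. Cubes are closed, a cube is a face of itself, and continuity is tested cube by cube. The \emph{halfspaces} $E^+,E^-$ of a hyperplane $E$ are the components of $\Psi-E$, and an \emph{inversion} is an automorphism exchanging the two halfspaces of some hyperplane. The \emph{carrier} of $E$ is the union of the cubes that $E$ crosses.

We use the basic theory of hyperplanes freely~\cite{Sageev,SageevNotes}. A hyperplane $H$ is a CAT(0) cube complex whose hyperplanes are the sets $H\cap E$, for $E$ crossing $H$. Distinct $1$--cubes at a $0$--cube are dual to distinct hyperplanes. Carriers are convex, and a $0$--cube outside a convex subcomplex is separated from it by a hyperplane. We also use three general theorems.
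\begin{itemize}
\item \emph{Gromov's criterion}~\cite[II.4.1, II.5.20]{BH}. A finite-dimensional cube complex is CAT(0) if and only if it is simply connected and the link of each $0$--cube is a flag simplicial complex.
\item \emph{The nerve theorem}~\cite[Theorem~10.6]{Bjorner}. If a regular cell complex is covered by subcomplexes whose nonempty finite intersections are all contractible, then it is homotopy equivalent to the nerve of the cover.
\item \emph{Semisimplicity}~\cite{Bridson}. Each automorphism of a finite-dimensional CAT(0) cube complex is either elliptic (it fixes a point) or hyperbolic (it translates a geodesic line).
\end{itemize}
Finally, a group of isometries of a complete CAT(0) space with a bounded orbit has a nonempty convex fixed set~\cite[II.2.8]{BH}.

\subsection{Extremal panels}

\begin{defn}[Extremal panel]
Let $H,E$ be crossing hyperplanes and let $E^+$ be a halfspace of $E$. The pair $(H,E^+)$ is an \emph{extremal panel} if $H\cap E^+$ lies in the carrier of $H\cap E$ in $H$. A cube is \emph{internal} to this panel if it is crossed by $H$ and contained in $E^+$. The \emph{inside} of the panel is the union of the interiors of these cubes.
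\end{defn}

In~\cite{HT}, the word ``panel'' refers to the closure of the inside, with $H$ and $E$ understood.

\begin{lem}[Finding a panel]\label{lem:find}
If $G$ acts cocompactly on $\Psi$ and $\Stab_G(H)$ acts inessentially on the hyperplane $H$, then there is an extremal panel $(H,E^+)$.
\end{lem}

\begin{proof}
An element of $G$ that takes one $1$--cube dual to $H$ to another must stabilise $H$. So $\Stab_G(H)$ has finitely many orbits of $0$--cubes in $H$, and each of its orbits is coarsely dense in $H$. By inessentiality, some halfspace of $H$ therefore lies in a bounded neighbourhood of its boundary. This bounds the length of a strictly descending chain of halfspaces of $H$ starting there, so $H$ has a halfspace $H\cap E^+$ that is minimal under inclusion.

A $0$--cube of $H\cap E^+$ outside the carrier of $H\cap E$ would be separated from that carrier by a hyperplane of $H$, and this hyperplane would bound a smaller halfspace. Hence the carrier contains all $0$--cubes of $H\cap E^+$. Being convex, it contains $H\cap E^+$.
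\end{proof}

\subsection{Facing panels and the directed graph}

\begin{defn}[No facing panels]\label{defn:facing}
Two extremal panels $(H,E^+)$ and $(H',E^-)$, on opposite sides of the same hyperplane $E$, \emph{face} each other if some cube is crossed by each of $H,H',E$. We allow $H=H'$. A family $\PP$ of extremal panels has \emph{no facing panels} if it contains no such pair.
\end{defn}

This says that no two panels meet a maximal cube of both their blocks in opposite faces, where the \emph{block} of $(H,E^+)$ is the union of the cubes crossed by both $H$ and $E$. It is the condition of~\cite[Definition~1.6]{HT}, as used in~\cite[Lemma~2.8]{HT}.

Given such a family $\PP$, draw an arrow $H\to E$ for each $(H,E^+)\in\PP$. We regard every set of hyperplanes as a directed graph, with all the arrows between its members. Its \emph{components} are those of the underlying undirected graph. For a cube $c$, let $\Gamma(c)$ be the set of hyperplanes crossing $c$.

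\begin{defn}[Adapted coordinates]
Identify $c$ with $[0,1]^{\Gamma(c)}$ so that $K\cap c=\{x_K=\frac12\}$ for all $K\in\Gamma(c)$. These coordinates are \emph{adapted} if $E^+\cap c=\{x_E>\frac12\}$ whenever $(H,E^+)\in\PP$ and $H,E\in\Gamma(c)$.
\end{defn}

Adapted coordinates exist because there are no facing panels, and they restrict to adapted coordinates on each face. The coordinate $x_E$ is uniquely determined if $E$ receives an arrow in $\Gamma(c)$.

\subsection{Motivating examples}
Let $\Psi$ be a square with hyperplanes $H,E$, as in Figure~\ref{fig:squares}. If the only arrow is $H\to E$, we remove the open square and the open side $x_E=1$, and three sides remain. Now suppose that the arrow $E\to H$ is present too, as it must be if $\PP$ is invariant under the reflection exchanging the coordinates. Then the open side $x_H=1$ is also removed, and the corner $(1,1)$ has to be reattached along the diagonal $x_H=x_E$. Both examples appear in~\cite[Section~1.4]{HT}. They suggest the rule that we follow in general: diagonals correspond to directed cycles.

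\begin{figure}[h]
\begin{tikzpicture}[scale=1.5]
\draw[dotted] (0,0) rectangle (1,1);
\draw[very thick] (0,1)--(0,0)--(1,0)--(1,1);
\node at (0.5,-0.3) {$H\to E$};
\draw[dotted] (2.5,0) rectangle (3.5,1);
\draw[very thick] (2.5,1)--(2.5,0)--(3.5,0);
\draw[very thick] (2.5,0)--(3.5,1);
\node at (3,-0.3) {$H\rightleftarrows E$};
\foreach \x in {0,1,2.5,3.5}{\foreach \y in {0,1}{\fill (\x,\y) circle (1.3pt);}}
\end{tikzpicture}
\caption{Collapsing one panel, and two panels, of a square. The horizontal coordinate is $x_H$ and the vertical one is $x_E$.}\label{fig:squares}
\end{figure}

\section{Panel collapse in one cube}\label{sec:cube}

Fix a family $\PP$ of extremal panels with no facing panels. A cube is \emph{external} if it is internal to no panel in $\PP$. The following lemma is the only place where we use extremality.

\begin{lem}\label{lem:max}
Every nonempty intersection of maximal cubes is an external cube.
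\end{lem}

\begin{proof}
Suppose that such an intersection $c$ is internal to $(H,E^+)\in\PP$, and let $v$ be a $0$--cube of $c$. For each maximal cube $m\supset c$, the midcube $m\cap H$ is a maximal cube of $H$ meeting $E^+$. By extremality it lies in the carrier of $H\cap E$, so by maximality it is crossed by $E$. Hence $m$ contains the unique $1$--cube at $v$ dual to $E$. This $1$--cube therefore lies in $c$, contradicting $c\subset E^+$.
\end{proof}

\subsection{Building the subspace $\Psi_\bullet$}

\begin{defn}[Recurrent cube, diagonal]\label{defn:main}
A cube $c$ is \emph{recurrent} if it is external and every arrow of $\Gamma(c)$ lies on a directed cycle in $\Gamma(c)$. Its \emph{diagonal} is given, in adapted coordinates, by
\[
\Delta(c)=\{x\in c : x_H=x_E\text{ for every arrow }H\to E\text{ of }\Gamma(c)\}.
\]
Let $\Psi_\bullet$ be the union of the diagonals of all recurrent cubes.
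\end{defn}

In a recurrent cube, both ends of each arrow receive an arrow, so $\Delta(c)$ does not depend on the choice of adapted coordinates. A point of $c$ lies in $\Delta(c)$ exactly when its coordinates take a single value $t_S$ on each component $S$ of $\Gamma(c)$. We use the $t_S$ to identify $\Delta(c)$ with a unit cube, whose dimension is the number of components. If $\Gamma(c)$ has no arrows then $\Delta(c)=c$, and otherwise $\dim\Delta(c)<\dim c$.

\subsection{Sinks and recurrent faces}
A \emph{sink} of a finite directed graph $B$ is a nonempty set $S$ of vertices such that any vertex of $S$ can be reached from any other by a directed path in $S$, and no arrow goes from $S$ to $B-S$. Distinct sinks are disjoint and are joined by no arrow. If $B$ is nonempty then it has a sink: take a minimal nonempty subset that no arrow leaves.

Let $c$ be an external cube with adapted coordinates. For $A\subset B\subset\Gamma(c)$, put
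\[
f(A,B)=\{x\in c: x_K=1\text{ for }K\in B-A,\ \ x_K=0\text{ for }K\notin B\}.
\]
Each face of $c$ has this form for a unique pair $A\subset B$, and $\Gamma(f(A,B))=A$. We call the $0$--cube $v_B=f(\emptyset,B)$ the \emph{top} of this face, and of its diagonal if it has one.

\begin{lem}[Recurrent faces]\label{lem:sinks}
The face $f(A,B)$ of the external cube $c$ is recurrent if and only if $A$ is a (possibly empty) union of sinks of $B$.
\end{lem}

\begin{proof}
Suppose that $f(A,B)$ is internal to $(H,E^+)\in\PP$. Then $H\in A$. The cube $c$ meets $E^+$ but, being external, is not contained in it. So $E\in\Gamma(c)$, and $f(A,B)\subset E^+$ means that $E\in B-A$. Conversely, an arrow from $A$ to $B-A$ comes from a panel to which $f(A,B)$ is internal. Thus $f(A,B)$ is external exactly when no arrow goes from $A$ to $B-A$.

Next, every arrow of $A$ lies on a directed cycle in $A$ exactly when, in each component of $A$, any vertex can be reached from any other by a directed path. Together, the two conditions say that each component of $A$ is a sink of $B$.
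\end{proof}

Suppose that $f(A,B)$ is recurrent. A face of its diagonal is obtained by setting $t_S=0$ for some of the sinks $S\subset A$, with union $Z$ say, and $t_S=1$ for some others, with union $U$. The remaining sinks in $A$ are still sinks of $B-Z$. By Lemma~\ref{lem:sinks}, this face is therefore itself a diagonal, namely
\begin{equation}\label{eq:face}
\Delta\bigl(f(A-Z-U,\;B-Z)\bigr).
\end{equation}

\begin{lem}[Cubical structure]\label{lem:complex}
The subspace $\Psi_\bullet$ is a cube complex with the same $0$--cubes as $\Psi$, and $c\mapsto\Delta(c)$ is a bijection from the recurrent cubes of $\Psi$ to the cubes of $\Psi_\bullet$. For any cube $c$ of $\Psi$, the intersection $c\cap\Psi_\bullet$ is the subcomplex formed by the diagonals of the recurrent faces of $c$.
\end{lem}

\begin{proof}
The interior of $\Delta(c)$ lies in the interior of $c$, so the diagonals of distinct cubes have disjoint interiors. By~\eqref{eq:face}, applied with $A=B=\Gamma(c)$, each face of a diagonal is a diagonal. The intersection of two diagonals is thus a union of common faces. It is convex in each of them, so it is empty or a single common face. This gives the cubical structure, the bijection and the description of $c\cap\Psi_\bullet$. Finally, all $0$--cubes of $\Psi$ are recurrent, and no other diagonal has dimension $0$.
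\end{proof}

\subsection{Contractibility}
The next argument is a simple instance of Bestvina--Brady Morse theory~\cite{BB}: by Lemma~\ref{lem:sinks}, descending links are simplices.

\begin{lem}\label{lem:contractible}
If $c$ is external, then $c\cap\Psi_\bullet$ is contractible.
\end{lem}

\begin{proof}
List the subsets of $\Gamma(c)$ as $\emptyset=B_0,B_1,\ldots,B_N$, in order of nondecreasing size. Let $Y_j$ be the union of the cubes of $c\cap\Psi_\bullet$ with top $v_{B_i}$ for some $i\leq j$. By~\eqref{eq:face}, the faces of any such cube are again such cubes. Note that $Y_0$ is a point and $Y_N=c\cap\Psi_\bullet$.

Fix $j\geq1$. Let $A$ be the union of all the sinks of $B_j$, and let $Q=\Delta(f(A,B_j))$. Since $B_j$ has a sink, $Q\cong[0,1]^k$ with $k\geq1$, and its top is $(1,\ldots,1)$. By Lemma~\ref{lem:sinks}, the cubes with top $v_{B_j}$ are exactly the faces of $Q$ containing $(1,\ldots,1)$. By~\eqref{eq:face}, the other faces of $Q$ lie in $Y_{j-1}$. Hence
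\[
Y_j=Y_{j-1}\cup Q,\qquad Y_{j-1}\cap Q=\{t\in[0,1]^k:\min\nolimits_i t_i=0\}.
\]
Pushing $Q$ in the direction $(-1,\ldots,-1)$ deformation retracts $Y_j$ onto $Y_{j-1}$. So $Y_N$ deformation retracts to a point.
\end{proof}

\section{Collapsing the whole complex}\label{sec:global}

\begin{thm}[Collapsing a family of panels]\label{thm:collapse}
Let $\PP$ be a family of extremal panels, with no facing panels, in a finite-dimensional CAT(0) cube complex $\Psi$. Then $\Psi_\bullet$ is a CAT(0) cube complex, and:
\begin{itemize}
\item $\Psi_\bullet$ misses the inside of every panel in $\PP$;
\item the hyperplanes of $\Psi_\bullet$ are exactly the components of the sets $K\cap\Psi_\bullet$, as $K$ ranges over the hyperplanes of $\Psi$;
\item $\Psi_\bullet$ is a strong deformation retract of $\Psi$, equivariantly for any group $G$ that acts on $\Psi$ and preserves $\PP$.
\end{itemize}
\end{thm}

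\begin{proof}
Each point of $\Psi_\bullet$ lies in the interior of an external cube of $\Psi$, so $\Psi_\bullet$ misses the insides of the panels.

\textbf{Contractibility.} Cover $\Psi$ by its maximal cubes $m$, and cover $\Psi_\bullet$ by the subcomplexes $m\cap\Psi_\bullet$. If finitely many maximal cubes have nonempty intersection $c$, then $c\cap\Psi_\bullet$ is nonempty and contractible, by Lemmas~\ref{lem:max} and~\ref{lem:contractible}. So the two covers have the same nerve, and the nerve theorem applies to both. Thus $\Psi_\bullet$ is homotopy equivalent to $\Psi$, which is contractible.

\textbf{Links.} Let $v$ be a $0$--cube of $\Delta(c)$. The $1$--cubes of $\Delta(c)$ at $v$ are the diagonals $\Delta(c_i)$, where the $c_i$ are the faces of $c$ at $v$ for which $\Gamma(c_i)$ is a component of $\Gamma(c)$. These faces span $c$. So a cube of $\Psi_\bullet$ at $v$ is determined by its $1$--cubes at $v$, and the link of $v$ is simplicial.

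Now let $\Delta(c_1),\ldots,\Delta(c_k)$ be any $1$--cubes at $v$ that pairwise span squares of $\Psi_\bullet$. By the previous paragraph, for $i\neq j$ the cubes $c_i,c_j$ span a cube of $\Psi$ whose graph has the two components $\Gamma(c_i),\Gamma(c_j)$. Since the link of $v$ in $\Psi$ is flag, all the $c_i$ together span a cube $c$, and the components of $\Gamma(c)$ are $\Gamma(c_1),\ldots,\Gamma(c_k)$. In particular, every arrow of $\Gamma(c)$ lies on a directed cycle. If $c$ were internal to $(H,E^+)\in\PP$, then $H$ would cross some $c_i\subset c\subset E^+$, although $c_i$ is external. Hence $c$ is recurrent, and $\Delta(c)=\Delta(c_1)\times\cdots\times\Delta(c_k)$ is a cube of $\Psi_\bullet$ spanned by the given $1$--cubes. So the link is flag, and $\Psi_\bullet$ is CAT(0) by Gromov's criterion.

\textbf{Hyperplanes.} A hyperplane $K$ of $\Psi$ misses $\Delta(c)$ unless $K\in\Gamma(c)$. In that case $K\cap\Delta(c)$ is the single midcube $\{t_S=\frac12\}$, where $S$ is the component of $\Gamma(c)$ containing $K$. So if $K$ contains the midpoint of a $1$--cube of $\Psi_\bullet$, then it contains every midcube through that point, and hence the whole dual hyperplane of $\Psi_\bullet$. It follows that $K\cap\Psi_\bullet$ is a union of hyperplanes of $\Psi_\bullet$. No two of these meet a common cube, so they are the components of $K\cap\Psi_\bullet$. Every hyperplane of $\Psi_\bullet$ occurs, since the midcube $\{t_S=\frac12\}$ lies in each $K\in S$.

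\textbf{The deformation retraction.} (This is not needed for Theorem~\ref{thmi:main}.) Definition~\ref{defn:main} depends only on $\PP$, so $G$ acts on $\Psi_\bullet$. Since $\Delta(c)$ and $c$ have the same barycentre, the barycentric subdivision of $\Psi_\bullet$ is a subcomplex of that of $\Psi$. We extend the identity of $\Psi_\bullet$ to a $G$--map $r\colon\Psi\to\Psi_\bullet$ over the remaining simplices, by induction on dimension.

Choose one simplex $\sigma$ in each orbit. Its stabiliser fixes $\sigma$ pointwise and permutes a nonempty finite set of $0$--cubes, so it has a nonempty convex fixed set in $\Psi_\bullet$. This set contains $r(\partial\sigma)$. Extend $r$ over $\sigma$ by coning inside the fixed set, and over $G\sigma$ by translation. Having defined $r$, move each $x\in\Psi$ to $r(x)$ along the CAT(0) geodesic of $\Psi$.
\end{proof}

\subsection{The equivariant case}
Together with Lemma~\ref{lem:find}, the next corollary proves Theorem~\ref{thmi:main}.

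\begin{cor}\label{cor:equivariant}
Let $G$ act on $\Psi$ cocompactly and without inversions, and let $\PP$ be the $G$--orbit of an extremal panel $(H,E^+)$. Then $\PP$ has no facing panels, and $\Psi_\bullet$ is a CAT(0) cube complex satisfying conclusions \eqref{i:hyp}--\eqref{i:lf} of Theorem~\ref{thmi:main}.
\end{cor}

\begin{proof}
As there are no inversions, we can choose a \emph{positive} halfspace of each hyperplane, $G$--invariantly and so that $E^+$ is positive. Every panel in $\PP$ uses a positive halfspace, so no two face each other. Theorem~\ref{thm:collapse} shows that $\Psi_\bullet$ is CAT(0) and gives~\eqref{i:hyp}.

The map $\Delta(c)\mapsto c$ is a $G$--equivariant injection from the cubes of $\Psi_\bullet$ to those of $\Psi$. It takes cubes containing a given $0$--cube to cubes containing that $0$--cube. This gives~\eqref{i:cocompact} and~\eqref{i:lf}.

On every cube, the coordinates that increase towards the positive halfspaces are adapted. Orient each $1$--cube of $\Psi_\bullet$ in the direction in which these coordinates increase. This orientation is $G$--invariant and agrees on opposite sides of each square, which gives~\eqref{i:inv}.

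For~\eqref{i:complexity}, let $n$ be the largest dimension of a cube of $\Psi$ that is not a cube of $\Psi_\bullet$. A square crossed by $H$ and $E$ is such a cube, so $n\geq2$. If $\Delta(c)\neq c$, then $\dim\Delta(c)<\dim c\leq n$. Hence the two complexes have the same cubes in dimensions above $n$, while the $n$--cubes of $\Psi_\bullet$ form a proper $G$--invariant subset of those of $\Psi$. So the complexity drops.

Finally, on either complex, $g\in G$ is elliptic exactly when $\langle g\rangle$ has a finite orbit of $0$--cubes, and $g$ is hyperbolic otherwise. The two complexes have the same $0$--cubes, which gives~\eqref{i:type}. (The same holds for the combinatorial metrics. For an action without inversions, $g$ translates a combinatorial geodesic exactly when it fixes no $0$--cube~\cite[Theorem~1.4]{Haglund}.)
\end{proof}

\begin{rem}[Comparison of the constructions]\label{rem:compare}
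In~\cite{HT}, a cube of the collapsed complex has at most one diagonal factor, whereas ours may have several. For instance, let $\Psi=[0,1]^4$, with arrows $1\rightleftarrows2$ and $3\rightleftarrows4$. Our $\Psi_\bullet$ is the product of two copies of the tripod in Figure~\ref{fig:squares}, and it contains the square $\{x_1=x_2,\ x_3=x_4\}$. As we read it, the construction in~\cite{HT} uses the long diagonal of the $4$--cube instead, and omits the diagonal of the external face $\{x_1=x_2=1\}$. The compatibility statement~\cite[Lemma~2.19]{HT} thus appears to need adjusting in this example. Allowing products of diagonals avoids the issue.
\end{rem}

\section{Applications}\label{sec:applications}

We finish with the iterated form of the theorem, which underlies the applications in~\cite[Section~4]{HT} to Stallings's theorem, the Cashen--Macura complexes and the Kropholler conjecture. Inversions can be removed beforehand by one cubical subdivision.

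\begin{cor}
Let $G$ act on $\Psi$ cocompactly and without inversions. Then $\Psi$ equivariantly deformation retracts onto a CAT(0) cube complex $\Omega\subset\Psi$, with the same $0$--cubes, on which the action is cocompact, inversion-free and hyperplane-essential. If the hyperplanes of $\Psi$ are bounded, then $\Omega$ is a tree, and each edge stabiliser of $\Omega$ has a finite-index subgroup stabilising a hyperplane of $\Psi$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:find} and Corollary~\ref{cor:equivariant} for as long as the action is not hyperplane-essential. Complexities are well-ordered, so this stops at some $\Omega$, and Theorem~\ref{thm:collapse} supplies the deformation retraction.

The $1$--skeleta of $\Psi$ and $\Omega$ are connected graphs on the same vertex set, each with finitely many $G$--orbits of edges, so their metrics are bi-Lipschitz equivalent. Each hyperplane of $\Omega$ lies in a hyperplane of $\Psi$. So if the hyperplanes of $\Psi$ are bounded, then those of $\Omega$ are bounded too. By hyperplane-essentiality they are then points, and $\Omega$ is a tree.

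At each step $\Stab_G(\Delta(c))=\Stab_G(c)$. Hence an edge stabiliser of $\Omega$ is the stabiliser of a cube of $\Psi$ of positive dimension, and it permutes the finitely many hyperplanes crossing that cube.
\end{proof}

\end{document}
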